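\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\calL}{\mathcal L}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Ranked spreadness and testing through noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that constant-query testability survives persistent random noise.
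Suppose that every bit of the input is flipped, once and for all, with a fixed
probability below $1/2$.  Then every $q$-query property tester can be simulated
on the corrupted input with a number of queries independent of the input length
$n$.  For nonadaptive testers the cost is $2^{O(q)}$, and this is optimal.
More generally, a memoryless channel preserves constant-query testability if
and only if its rows are linearly independent.

Applied to the erasure channel, the simulation answers a question of
Dall'Agnol, Gur, and Lachish on the computational cost of query-to-sample
conversion.  In time $2^B\poly(n)$ one can simulate every efficient $q$-query
tester from $nB^{-\Omega(1/q)}$ samples, and under the randomized exponential
time hypothesis this tradeoff is optimal up to the constant in the exponent.
In particular, the sample complexity of polynomial-time simulation is then
$n/(\log n)^{\Theta(1/q)}$.  Unconditionally, polynomial-time simulation from
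$n^{1-\Omega(1)}$ samples is always possible if and only if
$\mathsf{NP}\subseteq\mathsf{BPP}$.
\end{abstract}

\maketitle

\section{Introduction}

A distribution on sets is \emph{$(m,k)$-ranked-spread} if each set can be
ordered so that its $i$th element has marginal at most $mk^{-i}$.  The notion
is due to Carenini~\cite{Car} and refines the robust daisies of Goldberg, Gur,
and Saraogi~\cite{GGS1}.  Carenini used it to simulate every nonadaptive
$q$-query property tester from $n^{1-\Omega(1/q)}$ uniformly random coordinates
of the input, improving on Fischer, Lachish, and Vasudev~\cite{FLV}.

A uniform sample is the output of an erasure channel, so this is a statement
about testing damaged data.  Seen in this way, it has three limitations.  The
damage must consist of erasures, and cannot include errors.  The simulation
reads a polynomial number of coordinates, although the original tester read
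only $q$.  Finally, the simulation enumerates the assignments to a kernel of
polynomial size, which takes time $\exp(n^{\Omega(1)})$.

We remove the first two limitations, and show that the third is inherent unless
satisfiability has subexponential algorithms.  All three results come from one
simulation theorem, in which the size of the kernel depends on the channel and
not on $n$.

\subsection{The method}

As in~\cite{FLV,GGS1,Car}, we try every assignment to a kernel of frequently
queried coordinates, and estimate the acceptance probability of the tester
under each of them.  There are three further ingredients.

The first is a \emph{concentration theorem for arbitrary channels}.  Inverting
the channel coordinate by coordinate gives an unbiased estimator, in the manner
of Horvitz and Thompson~\cite{HT} and Warner~\cite{War}.  When the channel makes
errors this estimator has signs, so Janson's inequality is not available.  We
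use a martingale which reveals coordinates in decreasing order of marginal.  If
the inverse of the channel has norm $\Lambda$, a coordinate of rank $i$ is
amplified by at most $\Lambda^i$, while its marginal is at most $mk^{-i}$.
Thus $k$ need only be of order $\Lambda^2$.

The second is \emph{kernel extraction for decision trees at a bounded scale}.
The interval-packing argument of~\cite{GGS1,Car} needs only $O(q)$ consecutive
scales of marginals.  We take the heaviest ones, so the kernel has size
$k^{O(q)}$.  For an adaptive tester the right scale depends on the input, and
the simulation tries all of them.

The third is \emph{subsampling}.  Since the kernel is bounded, the tester can
be replaced by a bounded number of its own random executions.

\subsection{Testing through a channel}

A \emph{channel} $N$ from $\Sigma$ to a finite alphabet $\Gamma$ assigns a
distribution $N(\cdot\mid b)$ on $\Gamma$ to each $b\in\Sigma$; these are its
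\emph{rows}.  A tester \emph{through $N$} queries a word $y\in\Gamma^n$, whose
symbols $y_v\sim N(\cdot\mid x_v)$ are drawn independently and only once, and
must test the original word $x$.  Its error probability is taken over $y$ and
its own coins.

Write $e_b\in\mathbb R^\Sigma$ for the unit vector of $b$.  We call $N$
\emph{$\Lambda$-invertible} if there is a map $\xi:\Gamma\to\mathbb R^\Sigma$
such that
\begin{equation}\label{eq:inverse}
  \E_{z\sim N(\cdot\mid b)}\,\xi(z)=e_b\quad(b\in\Sigma),
  \qquad
  \|\xi(z)\|_1\le\Lambda\quad(z\in\Gamma).
\end{equation}
Necessarily $\Lambda\ge1$.  The erasure channel that keeps each symbol with
probability $p$ is $(1/p)$-invertible, and so is the binary channel that flips
each bit with probability $(1-p)/2$.

\begin{theorem}[Simulation through a channel]\label{thm:main}
There is an absolute constant $C$ with the following property.  Let $T$ be a
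$q$-query $\eps/2$-tester for $\Pi\subseteq\Sigma^n$, let $N$ be a
$\Lambda$-invertible channel, and put
\[
  B=\begin{cases}
    (C\Lambda\log|\Sigma|)^{Cq}&\text{if $T$ is nonadaptive},\\
    (C\Lambda|\Sigma|^q)^{Cq}&\text{otherwise}.
  \end{cases}
\]
If $B\le\eps n$, then $\Pi$ has a nonadaptive $\eps$-tester through $N$ with at
most $B$ queries and error probability at most $4^{-\Lambda^2}$.  Its running
time is $2^B$ times a polynomial in $\log n$, the running time of $T$, and the
description length of $\xi$.
\end{theorem}

Call a property \emph{testable} if, for every $\eps>0$ and all large $n$, it
has an $\eps$-tester whose query complexity does not depend on $n$.

\begin{corollary}\label{cor:channels}
Every testable property over $\Sigma$ is testable through $N$ if and only if
the rows of $N$ are linearly independent.
\end{corollary}

If the noise rate is much smaller than $1/q$, then $T$ itself works, so the
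content lies in larger rates.  Persistence is the difficulty.  When every query
receives fresh noise, as in~\cite{FRPU}, a majority vote suffices.  Here a
coordinate that $T$ always reads may simply be lost.  The randomness of the
noise is also essential.  There are testable properties which need
$n^{\Omega(1)}$ queries, and even $n/\operatorname{polylog}n$ queries, once a
small constant fraction of the input is corrupted or erased
adversarially~\cite{FF,DRTV,BFLR}.

For nonadaptive testers, the dependence of $B$ on each of $q$, $\Lambda$, and
$|\Sigma|$ has the right form.

\begin{theorem}[Optimality]\label{thm:optimal}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $p_0<1$ there are $\alpha,\eps>0$ such that the following holds
for all large $q$ and infinitely many $n$.  Some $\Pi\subseteq\{0,1\}^n$ has a
one-sided nonadaptive $q$-query $\eps/2$-tester, but for every $p\le p_0$, every
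$\eps$-tester through the erasure channel with survival probability $p$ makes
at least $(2/p)^{\alpha q}$ queries.  The same holds for bit flips of
probability $(1-p)/2$.
\item For every $q\ge66$ and infinitely many $n$, there is a property
$\Pi\subseteq\Sigma^n$ with $\log|\Sigma|=n^{O(1/q)}$ which has a one-sided
nonadaptive $q$-query $\frac1{20}$-tester, but no $\frac1{10}$-tester through
the erasure channel with survival probability $1/q$, whatever its number of
queries.
\end{enumerate}
\end{theorem}

Part (ii) rules out sublinear sample-based simulation over alphabets of size
$\exp(n^{O(1/q)})$.  The earlier example of Goldreich and Ron~\cite{GR} uses an
alphabet of size exponential in $n$.  For adaptive testers, we do not know
whether the factor $|\Sigma|^{O(q^2)}$ in Theorem~\ref{thm:main} is needed.

\subsection{Application to efficient sample-based testing}

A \emph{sample-based tester with rate $p$}, in the sense of~\cite{GR}, sees
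each coordinate independently with probability $p$.  Dall'Agnol, Gur, and
Lachish~\cite{DGL} gave a query-to-sample conversion for adaptive algorithms.
They observed that it iterates over exponentially many strings, and asked
whether efficient conversions exist \cite[Open question~4]{DGL}.  The
subsequent work~\cite{GGS1,Car}, and the extension of~\cite{GGS1} to adaptive
relaxed decoders in~\cite{GGS2}, concern the exponent in the sample complexity
and its consequences for codes.  We do not improve that exponent.  Our results
determine how much of it can be kept in a given running time.

In this subsection properties are sequences $(\Pi_n)$, the parameters $q$,
$\Sigma$, and $\eps$ are fixed, and testers need only be correct for large $n$.
Call an integer-valued function $B(n)\ge\log n$ \emph{regular} if it is
nondecreasing, computable in time $\poly(n)$, and satisfies $B(2n)\le2B(n)$.
We use the following consequence of the randomized exponential time
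hypothesis~\cite{IP}.
\begin{equation}\label{eq:H}\tag{H}
\parbox{0.8\textwidth}{For some $\kappa>0$, no randomized algorithm decides
satisfiability of $m$-bit 3-CNF formulas in time $2^{O(m^\kappa)}$.}
\end{equation}

\begin{theorem}[Time--sample tradeoff]\label{thm:tradeoff}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an absolute constant $\alpha>0$ such that the following holds.
If $\Pi$ has a polynomial-time $q$-query $\eps/2$-tester and $B\le\eps n$ is
regular, then $\Pi$ has a sample-based $\eps$-tester with rate at most
$B^{-\alpha/q}$ and running time $2^B\poly(n)$.
\item Assume \eqref{eq:H}.  There is a constant $A$ such that, for every
$q\ge A$, some binary property $\Pi\in\mathsf P$ has a one-sided nonadaptive
polynomial-time $q$-query $\frac1{20}$-tester and satisfies the following.  For
no regular $B\le n^{1/A}$ does $\Pi$ have a sample-based $\frac1{10}$-tester
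with rate at most $B^{-A/q}$ and running time $2^B\poly(n)$.
\end{enumerate}
\end{theorem}

Taking $B=\lceil\log n\rceil$ gives a polynomial-time conversion with
$n/(\log n)^{\Omega(1/q)}$ samples, and under \eqref{eq:H} only the constant in
the exponent can be improved.  Some complexity assumption is unavoidable, as
the next theorem shows.

\begin{theorem}[Efficient conversion]\label{thm:equivalence}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathsf{NP}\subseteq\mathsf{BPP}$.
\item For every $\eps>0$, every binary property with a polynomial-time
constant-query $\eps/2$-tester has a polynomial-time sample-based $\eps$-tester
with rate $n^{-\Omega(1)}$.
\end{enumerate}
\end{theorem}

The hard property places a short, secret-shared PCP of proximity next to a long
repeated instance.  This layout goes back to Fischer and Fortnow~\cite{FF}, and
secret sharing was combined with it in~\cite{BFLR}.  Those papers use it to
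prove query lower bounds against adversarial corruption.  We use it to embed
satisfiability in the post-processing of a random sample.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the standard tools.
Section~\ref{sec:concentration} contains the concentration theorem, and
Section~\ref{sec:extraction} the extraction theorem for decision trees.  They
are combined in Section~\ref{sec:simulation} to give all the upper bounds.  The
lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Alphabets are finite and have at least two symbols, and $\log$ is in base two.
A word is \emph{$\eps$-far} from $\Pi\subseteq\Sigma^n$ if it differs from every
member in more than $\eps n$ coordinates.  An \emph{$\eps$-tester} accepts
members of $\Pi$, and rejects $\eps$-far words, with probability at least
$2/3$.  It is \emph{one-sided} if it always accepts members.  The rate of a
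time-bounded sample-based tester is taken to be a power of two computable in
polynomial time.

We view a $q$-query tester as a distribution $\mu$ on decision trees of depth
at most $q$, in which no path queries a coordinate twice.  A leaf $\ell$
belongs to one tree $t(\ell)$.  It has a query set $Q_\ell\subseteq[n]$, a list
of answers $\sigma_\ell\in\Sigma^{Q_\ell}$, and a verdict.  The \emph{marginal}
of a coordinate is
\[
  \delta(v)=\mu\bigl(\{t:v\text{ labels some node of }t\}\bigr),
\]
which does not depend on the input.  We write $D\ge q$ for an integer bound on
the number of distinct coordinates in a tree, so that $\sum_v\delta(v)\le D$.
One may take $D=q$ for nonadaptive testers and $D=|\Sigma|^q$ in general.  For
$K\subseteq[n]$ and $a\in\Sigma^K$, the word $x^{(a)}$ equals $a$ on $K$ and
$x$ elsewhere.

We use the Azuma--Hoeffding inequality: a martingale whose $s$th increment is
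at most $b_s$ in absolute value deviates from its mean by at least $\eta$ with
probability at most $2\exp(-\eta^2/(2\sum_sb_s^2))$.  We also use Hoeffding's
inequality, and the bound $\Prb[X\ge u]\le(e\,\E X/u)^u$ for binomial $X$ and
$u>0$.  The computational lower bounds need PCPs of proximity.

\begin{lemma}[\cite{BGHSV,DR}]\label{lem:pcpp}
Let $L\in\mathsf{NP}$ and $\theta>0$.  There is a polynomial-time verifier
which uses $O(\log|w|)$ random bits and makes $O(1)$ nonadaptive queries to a
binary word $w$ and a binary proof of length $\poly(|w|)$, with the following
guarantees.  If $w\in L$, some proof is always accepted.  If $w$ is
$\theta$-far from the words of $L$ of its length, every proof is rejected with
probability at least $1/2$.
\end{lemma}

The lemma is usually stated for $L\in\mathsf P$.  For $L\in\mathsf{NP}$, apply
it with distance $\theta/2$ to words made of a witness and enough copies of $w$
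to fill at least half of the word.  The verifier reads the copies from $w$ and
the witness from the proof.

\section{Ranked concentration through a channel}\label{sec:concentration}

Fix a distribution $\mu$ on trees.  Order $[n]$ by nonincreasing marginal,
breaking ties by index.

\begin{definition}[Ranked leaves]
Let $K\subseteq[n]$, $m>0$, and $k>1$.  A leaf $\ell$ is \emph{$(m,k)$-ranked
outside $K$} if, for every $i$, the $i$th element of $Q_\ell\setminus K$ has
marginal at most $mk^{-i}$.
\end{definition}

Let $V$ be the set of $v\notin K$ with $0<\delta(v)\le m/k$.  For $v\in V$, let
$i(v)$ be the largest integer $i$ with $\delta(v)\le mk^{-i}$.  A ranked leaf
queries only coordinates of $K\cup V$, and the position of $v$ in
$Q_\ell\setminus K$ is at most $i(v)$.  Put
\begin{equation}\label{eq:load}
  H=\sum_{v\in V}\delta(v)\left(\frac{\Lambda^2}{k}\right)^{i(v)}.
\end{equation}

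\begin{theorem}[Ranked concentration]\label{thm:concentration}
Let $\calL$ be a set of leaves which are $(m,k)$-ranked outside $K$.  Let $y$ be
the output on $x$ of a channel satisfying \eqref{eq:inverse}.  For
$a\in\Sigma^K$, define
\begin{equation}\label{eq:estimator}
  Z=\sum_{\ell\in\calL}\mu(t(\ell))
  \prod_{u\in Q_\ell\cap K}\one_{\{a_u=\sigma_\ell(u)\}}
  \prod_{u\in Q_\ell\setminus K}\xi(y_u)_{\sigma_\ell(u)}.
\end{equation}
Then $\E Z$ is the probability that $x^{(a)}$ reaches a leaf of $\calL$ in a
tree drawn from $\mu$.  Moreover, for every $\eta>0$,
\[
  \Prb\bigl[|Z-\E Z|\ge\eta\bigr]\le2\exp\left(-\frac{\eta^2}{8mH}\right).
\]
\end{theorem}

\begin{proof}
The vectors $\xi(y_u)$ are independent and have means $e_{x_u}$, and each occurs
at most once in each product.  This gives the formula for $\E Z$.  If $V$ is
empty, then $Z$ is constant and there is nothing more to prove.

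Reveal the symbols $y_v$, $v\in V$, in the fixed order, and consider the Doob
martingale of $Z$.  Its increment at $v$ is
\[
  \Delta_v=\sum_{\ell\in\calL:\,v\in Q_\ell}\mu(t(\ell))
  \prod_{u\in Q_\ell}w_u(\sigma_\ell(u)),
\]
where
\[
  w_u=\begin{cases}
    e_{a_u}&\text{if }u\in K,\\
    \xi(y_u)&\text{if $u\notin K$ precedes $v$},\\
    \xi(y_v)-e_{x_v}&\text{if }u=v,\\
    e_{x_u}&\text{if $u\notin K$ follows $v$}.
  \end{cases}
\]
In these four cases let $N_u$ be $1$, $\Lambda$, $2\Lambda$, and $1$,
respectively.  Then $\pi_u=|w_u|/N_u$ is a nonnegative vector of sum at most
one.  Induction on the depth shows that, in every tree $t$,
\[
  \sum_{\ell:\,t(\ell)=t}\ \prod_{u\in Q_\ell}\pi_u(\sigma_\ell(u))\le1.
\]
If $\ell\in\calL$ queries $v$, then at most $i(v)-1$ elements of
$Q_\ell\setminus K$ precede $v$.  Hence
$\prod_{u\in Q_\ell}N_u\le2\Lambda^{i(v)}$.  Only trees containing $v$
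contribute to $\Delta_v$, and they have total mass $\delta(v)$.  Therefore
\[
  |\Delta_v|\le b_v:=2\delta(v)\Lambda^{i(v)}.
\]
Since $\delta(v)\le mk^{-i(v)}$, we have $\sum_vb_v^2\le4mH$.  The
Azuma--Hoeffding inequality completes the proof.
\end{proof}

Both tails are controlled, and the depth of the trees does not enter the bound.

\section{Kernel extraction for decision trees}\label{sec:extraction}

The following lemma is a reflected form of \cite[Lemma~4.1]{Car}.  We include
the short proof.

\begin{lemma}[Interval packing]\label{lem:packing}
Let $S$ be a multiset of at most $q$ integers.  There are at most $q$ integers
$j$ for which some interval $[j,j+r-1]$, with $r\ge1$, contains at least $r$
elements of $S$.
\end{lemma}

\begin{proof}
Take the smallest such $j$ and an interval witnessing it.  Then take the
smallest such integer to the right of this interval, and continue.  The chosen
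intervals are disjoint and cover all the integers in question.  Each contains
at least as many elements of $S$ as integers, so their total length is at most
$q$.
\end{proof}

The next theorem gives a short list of kernels which depends only on the
tester.  For each input, some kernel in the list leaves almost all executions
ranked.

\begin{theorem}[Extraction]\label{thm:extraction}
Let $\mu$ be a distribution on trees of depth at most $q$, each containing at
most $D$ coordinates.  Let $k\ge2\Lambda^2$, and put
\[
  R=D/q,\qquad c=28q,\qquad K_j=\{v:\delta(v)>k^{-j}\}.
\]
There is a set $J\subseteq[c]$, determined by the marginals, such that the
following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j\in J$, we have $|K_j|\le2Rk^j$.
\item For $j\in J$, the quantity \eqref{eq:load} with $K=K_j$ and $m=k^{-j}$ is
at most $2R\Lambda^2/k$.
\item For every $x\in\Sigma^n$ there is $j\in J$ such that, with probability at
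least $24/25$ over $t\sim\mu$, the leaf reached by $x$ is $(k^{-j},k)$-ranked
outside $K_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The \emph{level} of a coordinate with positive marginal is the integer $s\ge0$
with $k^{-s-1}<\delta(v)\le k^{-s}$.  Thus $K_j$ consists of the coordinates of
level less than $j$.  Let $\omega_s$ be the sum of the marginals at level $s$,
and define
\[
  L_j=\sum_{s\ge0}\omega_s2^{-|s-j|},\qquad J=\{j\in[c]:L_j\le R\}.
\]
Since $\sum_jL_j\le3\sum_s\omega_s\le3Rq$, we have $|J|\ge25q$.

Let $j\in J$.  Level $s$ has at most $\omega_sk^{s+1}$ coordinates.  As
$k\ge2$,
\[
  |K_j|\le k^j\sum_{s<j}\omega_sk^{-(j-1-s)}\le2k^jL_j,
\]
which proves (i).  A coordinate at level $j+i$, with $i\ge1$, has $i(v)=i$.  As
$2\Lambda^2/k\le1$,
\[
  H=\sum_{i\ge1}\omega_{j+i}\left(\frac{\Lambda^2}{k}\right)^i
  \le\frac{2\Lambda^2}{k}\sum_{i\ge1}\omega_{j+i}2^{-i}
  \le\frac{2\Lambda^2}{k}L_j,
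\]
which proves (ii).

Suppose that a leaf $\ell$ is not $(k^{-j},k)$-ranked outside $K_j$.  Then, for
some $r$, the $r$th element of $Q_\ell\setminus K_j$ has level at most $j+r-1$.
The first $r$ elements therefore all have levels in $[j,j+r-1]$.  By
Lemma~\ref{lem:packing}, each leaf fails for at most $q$ values of $j$.
Averaging over $j\in J$ and over the leaf reached by $x$ proves (iii).
\end{proof}

\section{Simulation}\label{sec:simulation}

\subsection{The simulation through a channel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Represent $T$ by a distribution $\mu$ on trees, with $D=q$ if $T$ is
nonadaptive and $D=|\Sigma|^q$ otherwise.  Put
\[
  R=D/q,\qquad c=28q,\qquad
  k=\bigl\lceil6400R^2\Lambda^2\ln|\Sigma|\bigr\rceil,\qquad M=Dk^{2c}.
\]
Choose $C$ so that $B\ge k^{60q}$.  The new tester proceeds as follows.
\begin{enumerate}
\item Draw $M$ trees independently from $\mu$, and let $\hat\mu$ be their
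empirical distribution.  Query $y$ at every coordinate occurring in them.
\item Compute the set $J$ and the kernels $K_j$ of
Theorem~\ref{thm:extraction} for $\hat\mu$.
\item For $j\in J$ and $a\in\Sigma^{K_j}$, let $Z_{j,a}$ be the estimator
\eqref{eq:estimator} for $\hat\mu$, where $\calL$ is the set of accepting
leaves that are $(k^{-j},k)$-ranked outside $K_j$.
\item Accept if and only if some $Z_{j,a}$ is at least $1/2$.
\end{enumerate}
The queries are nonadaptive, and there are at most $MD\le k^{60q}\le B$ of
them.  There are at most $c\exp(k^{c+1})$ pairs $(j,a)$.  Each estimator has at
most $M|\Sigma|^q$ terms, and each tree is found by running $T$, with fixed
coins, on all answer sequences.  This gives the stated running time.

Fix the input $x$.  We first show that $\hat\mu$ represents $\mu$ on all the
words that matter, and then that all the estimators are accurate.

\emph{Subsampling.}
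Put $u=Dk^c$.  Let $K^*$ be the set of coordinates whose marginal $\delta(v)$
under $\mu$ exceeds $k^{-c}/8$, so that $|K^*|\le8u$.  A coordinate of $K_c$
occurs in more than $Mk^{-c}=u$ of the sampled trees.  For $v\notin K^*$, this
has probability at most
\[
  \bigl(e\,\delta(v)k^c\bigr)^u\le e\,\delta(v)k^c\,2^{1-u}.
\]
Summing over $v$, we find that $K_c\subseteq K^*$ except with probability
$2eu2^{-u}$.  In that case $K_j\subseteq K^*$ for all $j\le c$.

At most $|\Sigma|^{8u}$ words agree with $x$ outside $K^*$.  By Hoeffding's
inequality, the acceptance probabilities of $\mu$ and $\hat\mu$ differ by at
most $1/50$ on all of them, except with probability
\[
  2|\Sigma|^{8u}\exp(-uk^c/1250)\le2e^{-u}.
\]
The two failure probabilities sum to at most $2^{-k}$.  Fix $\hat\mu$ for which
neither failure occurs.  The noise is independent of this choice.

\emph{Estimation.}
By Theorems~\ref{thm:concentration} and~\ref{thm:extraction}(ii),
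\[
  \Prb_y\bigl[|Z_{j,a}-\E Z_{j,a}|\ge\tfrac1{10}\bigr]
  \le2\exp\left(-\frac{k^{j+1}}{1600R\Lambda^2}\right)
  \le2|\Sigma|^{-4Rk^j}.
\]
By Theorem~\ref{thm:extraction}(i), there are at most $|\Sigma|^{2Rk^j}$
assignments to $K_j$.  Hence every estimator is within $1/10$ of its mean,
except with probability $2\sum_{j\ge1}4^{-k^j}\le2^{-k}$.  Assume that this
holds.

\emph{Completeness.}
Let $x\in\Pi$.  Choose $j$ as in Theorem~\ref{thm:extraction}(iii), and take
$a=x|_{K_j}$.  Then $x^{(a)}=x$, so
\[
  Z_{j,a}\ge\frac23-\frac1{50}-\frac1{25}-\frac1{10}>\frac12.
\]

\emph{Soundness.}
Let $x$ be $\eps$-far from $\Pi$.  For every $j\in J$ we have
$|K_j|\le2Rk^c\le B/2\le\eps n/2$.  Thus every $x^{(a)}$ is $\eps/2$-far, and
it agrees with $x$ outside $K^*$.  The mean of $Z_{j,a}$ is at most the
probability that $\hat\mu$ accepts $x^{(a)}$, so
\[
  Z_{j,a}\le\frac13+\frac1{50}+\frac1{10}<\frac12.
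\]
The total error probability is at most $2^{1-k}\le4^{-\Lambda^2}$.
\end{proof}

The proof uses only that $T$ accepts one set of inputs and rejects a
neighborhood of another.  It therefore applies equally to the robust local
algorithms of~\cite{DGL}.

\begin{proof}[Proof of Corollary~\ref{cor:channels}]
If the rows are independent, the linear equations in \eqref{eq:inverse} have a
solution, and Theorem~\ref{thm:main} applies for all large $n$.

Otherwise, take a nontrivial linear relation among the rows.  Its coefficients
sum to zero.  Normalizing its positive and negative parts gives distributions
$\pi$ and $\pi'$ on $\Sigma$ with disjoint supports and the same output
distribution.  Let $S$ be the support of $\pi$.  The property $S^n$ is
testable.  A word with independent symbols from $\pi$ belongs to it, and a word
with independent symbols from $\pi'$ is at distance one from it.  Their outputs
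through $N$ are identically distributed.
\end{proof}

\subsection{Efficient sample-based simulation}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(i)]
Put $\alpha=1/(2C)$, and let $p$ be a power of two between
$\frac14B^{-\alpha/q}$ and $B^{-\alpha/q}$.  A sample of rate $p$ is the output
of the erasure channel, for which $\xi(b)=e_b/p$ and $\xi$ vanishes on the
erasure symbol.  With $\Lambda=1/p$, the parameter in Theorem~\ref{thm:main} is
$O_{q,\Sigma}(B^{1/2})$.  This is at most $B\le\eps n$ for large $n$, so that
theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}, (i) implies (ii)]
Use the same simulation with $B=\lfloor\eps n\rfloor$, so that
$p=n^{-\Omega(1/q)}$.  Steps (1) and (2) take polynomial time, as does the
evaluation of any single $Z_{j,a}$.  Step (4) is therefore an $\mathsf{NP}$
question about data of polynomial size.  If
$\mathsf{NP}\subseteq\mathsf{BPP}$, it can be answered in polynomial time with
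error $1/100$.  The total error is at most $1/4+1/100<1/3$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Queries and alphabets}

The first example uses the standard fact that a random codeword is uniform on
any set which contains the support of no nonzero dual codeword.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i)]
We may assume $p_0\ge1/2$.  Put $\gamma=(1-p_0)/4$.  Choose $\eps<1/2$ with
binary entropy less than $\gamma/2$, and let
$b=\lfloor q/\lceil4/\eps\rceil\rfloor$.

Consider a binary matrix with $\lfloor\gamma b\rfloor$ rows and $b$ columns.
Call a subset of $[b]$ \emph{revealing} if it contains the support of a
nontrivial linear combination of the rows.  Let $\beta(p)$ be the probability
that a sample of rate $p$ is revealing.  For a uniformly random matrix,
\[
  \E\,\beta(p_0)\le2^{\gamma b}\left(\frac{1+p_0}2\right)^b\le2^{-\gamma b}.
\]
Fix a matrix with $\beta(p_0)\le2^{-\gamma b}$.  A nontrivial combination of
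weight $w$ gives $\beta(p_0)\ge2^{-w}$, so $w\ge\gamma b$.  In particular the
rows are independent.  For $p\le p_0$, monotonicity and a union bound now give
\[
  \beta(p)\le\min\bigl\{2^{-\gamma b},(2p)^{\gamma b}\bigr\}
  \le(p/2)^{\gamma b/3},
\]
where the last step takes a geometric mean with weights $2/3$ and $1/3$.

For $n$ divisible by $b$, let $\Pi$ consist of the words all of whose $n/b$
blocks lie in the null space of the matrix.  Reading $\lceil4/\eps\rceil$
random blocks is a one-sided $\eps/2$-tester with at most $q$ queries.  For
large $q$ we have $|\Pi|\le2^{(1-\gamma/2)n}$.  So, for large $n$, a uniform
word is $\eps$-far from $\Pi$ with probability at least $0.99$.

Couple a uniform word and a uniform member of $\Pi$, block by block, so that
they have the same erasure pattern and the same surviving symbols in every
block whose surviving set is not revealing.  The blocks are independent.  An
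algorithm with $Q$ queries therefore touches a revealing block with probability
at most $Q\beta(p)$, and otherwise behaves identically on the two inputs.  A
tester distinguishes them with advantage more than $1/4$.  Hence
$Q\ge\frac14(2/p)^{\gamma b/3}$, which is at least $(2/p)^{\alpha q}$ for a
suitable $\alpha$ and large $q$.

Replacing erasures by random bits turns this channel into the one with flip
probability $(1-p)/2$, so the bound holds for that channel too.
\end{proof}

The second example iterates Shamir's secret-sharing scheme~\cite{Sha} down a
tree.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(ii)]
Put $d=\lfloor q/22\rfloor-1\ge2$.  Let $L$ be large, let
$g=\lfloor L/d\rfloor$, and let $\mathbb F$ be a prime field with
$L<|\mathbb F|\le2L$.  The coordinates are the $n$ nodes of the complete
$L$-ary tree of depth $d$.  The alphabet is the set of polynomials over
$\mathbb F$ of degree at most $g$.  Thus
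$\log|\Sigma|=O(L\log L)=n^{O(1/q)}$.

The \emph{secret} of a node $v$ holding $f_v$ is $f_v(0)$.  A word is
\emph{consistent} if the $i$th child of each internal node $v$ has secret
$f_v(i)$, for $1\le i\le L$.  Let $\Pi$ be the set of consistent words with
root secret $0$.

Call a node valid if these conditions hold along the path from the root to it.
At each depth, the fraction of invalid nodes is at most the fraction of invalid
leaves.  Rewriting the invalid nodes from the top down produces a member of
$\Pi$.  So a random root-to-leaf path detects a violation with probability at
least the distance to $\Pi$.  Checking $22$ such paths is a
$\frac1{20}$-tester with at most $q$ queries.

Distinct polynomials in $\Sigma$ agree on at most $g$ points.  Two consistent
words with different root secrets therefore differ on at least a fraction
$(1-1/d)^d\ge1/4$ of the leaves, and so on at least $n/8$ nodes.  Hence every
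consistent word with root secret $1$ is $\frac1{10}$-far from $\Pi$.

For a given root secret, choose the polynomials from the top down, each uniform
given its secret.  Take a sample of rate $p=1/(8d)\ge1/q$.  Call a node
\emph{exposed} if it is sampled or has more than $g$ exposed children.  Any $g$
values of a random polynomial at nonzero points are independent of its secret.
By induction on the height, if a node is not exposed, then the distribution of
the sampled symbols in its subtree does not depend on its secret.  Also by
induction, each node is exposed with probability at most
\[
  p+\Prb[\Bin(L,2p)>g]\le p+(e/4)^{L/d}\le2p.
\]
The samples for root secrets $0$ and $1$ thus have total variation distance at
most $2p\le1/8$.  No tester can distinguish them, at this or any smaller rate.
\end{proof}

\subsection{Running time}

Both computational lower bounds follow from one reduction.

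\begin{lemma}\label{lem:reduction}
There are absolute constants $C_0$, $K$, and $m_0$ such that, for every integer
$s\ge1$, some binary property $\Pi^{(s)}\in\mathsf P$ satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It has a one-sided nonadaptive polynomial-time $\frac1{20}$-tester with
at most $C_0s$ queries.
\item Let $m\ge m_0$ be a power of two, and let $n\ge100sm^K$ be an odd
multiple of $m$.  One call to a sample-based $\frac1{10}$-tester for
$\Pi^{(s)}$ at length $n$, with rate $p\le m^{-2K/s}$, decides satisfiability
of an $m$-bit 3-CNF formula with error at most $1/3+1/100$.  The additional
time is $\poly(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix polynomial-time computable codes $E:\{0,1\}^m\to\{0,1\}^{\ell(m)}$ of
relative distance at least $1/3$, with $\ell$ strictly increasing.  Formulas
may be padded with blanks, so that every large $m$ is the length of a
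satisfiable formula.  Let $L\in\mathsf{NP}$ be the language of encodings of
satisfiable formulas.  Let $V$ be the verifier of Lemma~\ref{lem:pcpp} for $L$
with $\theta=1/100$, and let $P=P(m)$ be its proof length.  Choose $K\ge1$ and
$m_0\ge100$ so that $\ell+P\le m^K$ for $m\ge m_0$.

Given $n$, let $m$ be the largest power of two dividing $n$.  If $m<m_0$ or
$n<100sm^K$, then every word of length $n$ belongs to $\Pi^{(s)}$.  Otherwise,
divide the word into $s$ \emph{shares} of length $P$, as many \emph{copies} of
length $\ell$ as fit, and an unused remainder.  The copies occupy at least
$0.99n$ coordinates.  Let $w$ be the first copy and $\pi$ the bitwise sum of
the shares modulo two.  The word belongs to $\Pi^{(s)}$ if all copies equal $w$
and $V$ accepts $(w,\pi)$ for all its coin tosses.  This can be checked in
polynomial time.

For (i), compare a random bit of a random copy with the corresponding bit of
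$w$, and repeat this $100$ times.  Then run $V$ twice, reading each bit of
$\pi$ from its $s$ shares.  Members are always accepted.  Suppose that the
copies differ from $w$ on at most a $0.02$ fraction of their positions, and
that $w$ is within distance $0.01$ of $L$.  Then the input is within distance
$0.04$ of a member: replace every copy by the nearby word of $L$, and the
shares by shares of its proof.  So a $\frac1{20}$-far input violates one of
these two conditions.  It is then accepted with probability at most
$\max\{0.98^{100},1/4\}<1/3$.

For (ii), given a formula $\varphi$, form the word whose copies are
$E(\varphi)$, whose shares are uniformly random, and whose remainder is zero.
Run the tester on a sample of this word.

Suppose that $\varphi$ is unsatisfiable.  In every member of $\Pi^{(s)}$, the
common copy is within distance $0.01$ of $L$, and hence at distance at least
$1/3-0.01$ from $E(\varphi)$.  Our word is therefore $\frac1{10}$-far, and is
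rejected with probability at least $2/3$.

Suppose that $\varphi$ is satisfiable, and fix a proof $\pi$ which $V$ always
accepts.  Conditioning the shares to have sum $\pi$ gives a random member of
$\Pi^{(s)}$.  This conditioning does not change the distribution of the sampled
bits, unless all $s$ shares of some bit of $\pi$ are sampled.  That event has
probability at most $Pp^s\le m^{-K}\le1/100$.  So the tester accepts with
probability at least $2/3-1/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(ii)]
Let $\kappa$ be as in \eqref{eq:H}, and put
\[
  A=\max\{C_0,\ (K+1)/\kappa,\ 4KC_0/\kappa\}.
\]
For $q\ge A$, take $s=\lfloor q/C_0\rfloor\ge q/(2C_0)$ and $\Pi=\Pi^{(s)}$.
Suppose that a tester as in the statement exists for some regular
$B\le n^{1/A}$.

Pad a given formula so that its length $m$ is a large power of two.  Let $n_0$
be the least power of two with $B(n_0)\ge m^\kappa$, and put $n=n_0+m$.  Since
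$B\le n^{1/A}$, we have $n_0\ge m^{K+1}\ge100sm^K$ for large $m$.  Hence $n$ is
an odd multiple of $m$ and $n\le2n_0$.  Regularity and the minimality of $n_0$
give
\[
  m^\kappa\le B(n)\le4B(n_0/2)<4m^\kappa.
\]
The rate of the tester is thus at most $m^{-\kappa A/q}\le m^{-2K/s}$, and
Lemma~\ref{lem:reduction} applies.  Since $\log n\le B(n)$, it decides
satisfiability with bounded error in time
$2^{B(n)}\poly(n)=2^{O(m^\kappa)}$.  This contradicts \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}, (ii) implies (i)]
By assumption, $\Pi^{(1)}$ has a polynomial-time sample-based
$\frac1{10}$-tester with rate at most $n^{-\eta}$, for some $\eta>0$.  Let
$h\ge\max\{K+1,2K/\eta\}$ be an integer.  For a formula whose length $m$ is a
large power of two, take $n=m^h+m$.  This is an odd multiple of $m$, it exceeds
$100m^K$, and $n^{-\eta}\le m^{-2K}$.  Lemma~\ref{lem:reduction} then decides
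satisfiability with bounded error in time $\poly(m)$.
\end{proof}

Note that in Lemma~\ref{lem:reduction} the sample determines the instance
whenever $pn$ is much larger than $\ell\log\ell$.  It misses only the proof.  A
query-based tester can consult that proof, whereas a sample-based tester has to
decide for itself whether one exists.

\end{document}
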